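\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\hull}{\langle P\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Maps with a common center of mass]{Chaotic maps whose periodic
orbits have a common center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplicative weights learning in a congestion game produces chaotic
interval maps whose periodic orbits all have the same center of mass
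$b$. Chotibut, Falniowski, Misiurewicz and Piliouras asked for all
smooth or analytic maps with this property. We describe the analytic
ones of positive entropy: apart from the orbits whose period is a
power of 2, the property always comes from an analytic solution of
\[
\phi(f(x))=\phi(x)+x-b.
\]
This follows from a Liv\v{s}ic theorem for analytic interval maps that
assumes neither hyperbolicity nor transitivity. Under a combinatorial
condition, such maps are, up to analytic conjugacy, exactly the
gradient descents of strongly convex functions. Among rational
functions there is only one family of them. Among transcendental
meromorphic functions of finite type, under an assumption on one
critical point, there are only three: the Ricker maps, multiplicative
weights, and a trigonometric form of multiplicative weights.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We will study maps $f$ of a compact interval $I$ to itself for which
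the center of mass $(x_0+\dots+x_{n-1})/n$ is the same number $b$ for
every periodic orbit (cycle) $\{x_0,\dots,x_{n-1}\}$. We call such
maps \emph{balanced}, with center $b$.

The first chaotic example was the Ricker map $x\mapsto xe^{a(b-x)}$
(see~\cite{rt}). The second one came from game theory. When the agents
of a two-strategy congestion game share a mixed strategy and update it
by multiplicative weights, the probability $x$ of the first strategy
evolves under the map
\begin{equation}\label{mwu}
f_{a,b}(x)=\frac{x}{x+(1-x)e^{a(x-b)}}.
\end{equation}
Here $a$ measures the learning rate and $b$ is the mixed Nash
equilibrium. Chotibut, Falniowski, Misiurewicz and
Piliouras~\cite{CFMP} proved that $f_{a,b}$ is balanced on an
invariant subinterval of $(0,1)$, although it is chaotic when
$b\ne1/2$ and $a$ is large. They posed the problem of finding all
smooth, or analytic, balanced maps with cycles of infinitely many
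periods.

\subsection{Potentials}

A map is balanced as soon as there is a function $\phi$, which we call
a \emph{potential}, such that
\begin{equation}\label{pot}
\phi(f(x))=\phi(x)+x-b.
\end{equation}
If $-\phi$ is the derivative of a strictly convex function,
then~\eqref{pot} is the follow-the-regularized-leader algorithm,
studied for these games in~\cite{FTRL}. Kryzhevich, Zhang and
Chmara~\cite{KZC} used~\eqref{pot} to construct many balanced maps.
They asked whether every map whose invariant measures have a common
mean arises, on its nonwandering set, from an invertible potential. As
far as we know, the earlier results on the problem all give sufficient
conditions.

We will prove necessity. The classical theorem of
Liv\v{s}ic~\cite{Liv} produces a potential from periodic data for
transitive hyperbolic systems. Regularity of solutions is known for
analytic Anosov and expanding maps~\cite{dlL,Mor}, and for some
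nonuniformly expanding maps~\cite{BHN}. A balanced map, however, may
have recurrent critical points, attracting or neutral cycles, and
infinitely many transitive pieces. Theorems~\ref{t:general}
and~\ref{t:whole} give an analytic potential in this generality, for
any analytic function in place of $x-b$. The description of balanced
maps is Corollary~\ref{c:class}. When the potential is given by
Theorem~\ref{t:whole}, it becomes invertible after an analytic change
of coordinate (Theorem~\ref{t:gd}). Without such a change it need not
be invertible (Example~\ref{e:nonmon}), which answers the question
of~\cite{KZC}.

We will then show why there are so few examples given by a single
meromorphic formula. By Theorem~\ref{t:four}, the chaotic balanced
maps in a large class of meromorphic functions form just four
families. In particular, no chaotic polynomial is balanced.

Three limitations should be stated. We do not classify the maps whose
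periods are exactly the powers of 2; they need not have an analytic
potential (Example~\ref{e:feig}). Maps that are only smooth are
treated under extra assumptions (Proposition~\ref{p:smooth}). For
transcendental functions, Theorem~\ref{t:four} needs a critical point
with an infinite orbit.

Some of our tools come from complex dynamics. Cycles that shadow a
homoclinic orbit are used as in~\cite{EvS,JX}. Analytic continuation
of a solution of a cohomological equation appears in~\cite{Zdu}. The
counting of inverse branches in Lemma~\ref{l:count} goes back
to~\cite{FLM,Lyu}.

\section{Local potential}\label{s:local}

A function is \emph{analytic} on a subset of $\R$ if it is real
analytic in a neighborhood of it. A cycle is \emph{repelling} if its
multiplier has modulus larger than 1. For a function $\psi$ we write
$\psi_n=\sum_{k=0}^{n-1}\psi\circ f^k$. We say that $\psi$ has
\emph{zero sums} if $\psi_n(x)=0$ whenever $f^n(x)=x$, and that $\phi$
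is a \emph{potential} for $\psi$ if $\phi\circ f-\phi=\psi$. Thus, $f$
is balanced with center $b$ when $\psi(x)=x-b$ has zero sums.

An interval map has positive topological entropy if and only if it has
a cycle of period $2^km$ with $m>1$ odd (see~\cite{ALM}). Such a cycle
splits into cycles of $f^{2^k}$ of period $m$. If $\psi$ has zero sums
for $f$, then $\psi_{2^k}$ has zero sums for $f^{2^k}$. So let us fix
an analytic map $f:I\to I$, an analytic function $\psi$ on $I$ with
zero sums, and a cycle $P$ of odd period larger than 1. Denote by
$\hull$ the convex hull of $P$, and set
\[
W=\bigcup_{n\ge0}f^n(\hull),\qquad K=\overline W.
\]
The union is increasing, so $W$ and $K$ are intervals, $f(W)=W$ and
$f(K)=K$.

\begin{lemma}\label{l:p}
There is a repelling periodic point $p$ in the interior of $\hull$
such that
\begin{enumerate}
\item[(a)] $p$ is not in the forward orbit of a critical point of
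$f|_I$;
\item[(b)] if $V$ is a neighborhood of $p$, then $f^n(V)\supset\hull$
for all large $n$;
\item[(c)] $p\in f^n(\hull\setminus\{p\})$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be the largest point of $P$ with $f(x)>x$, let $x'$ be the
next point of $P$, and set $J_0=[x,x']$. Then $f(J_0)\supset J_0$, so
$f^n(J_0)\supset\hull$ for $n\ge|P|-1$. Both $x$ and $x'$ are sent to
the opposite side of the interior of $J_0$. Since $|P|$ is odd, some
point of $P$ is not. Hence there is another interval $J_1$ between
adjacent points of $P$ with $f(J_1)\supset J_0$. It follows that
$\hull$ contains eight intervals with disjoint interiors whose images
under $h=f^{3|P|}$ contain $\hull$. Among them choose disjoint
intervals $A_0$ and $A_1$ in the interior of $\hull$, with $A_0$ to
the left of $A_1$.

Let $\ell\ge2$. There is an interval $A=[a_0,a_1]$ such that
$h^j(A)\subset A_0$ for $j=0,\ell$, that $h^j(A)\subset A_1$ for the
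other $j<2\ell$, and that $T=h^{2\ell}$ maps $a_0$ to $\min P$ and
$a_1$ to $\max P$. (The itinerary is repeated twice to get this
orientation.) Let $p_\ell$ be the largest fixed point of $T$ in $A$.
Then $T(y)>y$ on $(p_\ell,a_1]$. Therefore suitable images of any
neighborhood of $p_\ell$ contain $[p_\ell,a_1]$, then
$[p_\ell,\max P]\supset A_1$, and then $\hull$. So $p_\ell$
satisfies~(b). It satisfies~(c) because $p_\ell\notin A_1$.

The period of $p_\ell$ is at least $\ell$. For a $C^2$ interval map
with nonflat critical points, all cycles of sufficiently large period
are repelling \cite[Chapter~IV, Theorem~B]{dMvS}. Moreover, only
finitely many cycles meet the forward orbits of the critical points.
Thus we can take $p=p_\ell$ with $\ell$ large.
\end{proof}

Let $N$ be the period of $p$ and $\lambda=(f^N)'(p)$. By the Koenigs
theorem there is an analytic germ $L$ with
\[
L(0)=p,\qquad L'(0)=1,\qquad L(\lambda t)=f^N(L(t)).
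\]
The last equation extends $L$ analytically to $\R$, and $L(\R)=W$ by
Lemma~\ref{l:p}(b). Since $\psi_N(p)=0$, the series
\[
\Phi(t)=\sum_{k=1}^\infty\psi_N\big(L(\lambda^{-k}t)\big)
\]
defines an analytic function on $\R$, and
$\Phi(\lambda t)=\Phi(t)+\psi_N(L(t))$. For $j\ge0$ set
$L_j=f^j\circ L$ and $\Phi_j=\Phi+\psi_j\circ L$. Then $L_j(\R)=W$ and
\begin{equation}\label{shift}
L_{j+N}(t)=L_j(\lambda t),\qquad \Phi_{j+N}(t)=\Phi_j(\lambda t).
\end{equation}
Our \emph{local potential} is the germ $\phi_0=\Phi\circ L^{-1}$ at
$p$, where $L^{-1}(p)=0$. The next lemma says that the curves
$(L_j,\Phi_j)$ run along the graph of $\phi_0$ each time they pass
over $p$.

\begin{lemma}\label{l:hom}
If $L_j(t_0)=p$, then $L_j'(t_0)\ne0$ and $\Phi_j=\phi_0\circ L_j$ in
a neighborhood of $t_0$.
\end{lemma}

\begin{proof}
We have $L_j(t)=f^{j+kN}(L(\lambda^{-k}t))$ for every $k$, and
$L'\ne0$ near 0. So $L_j'(t_0)\ne0$ by Lemma~\ref{l:p}(a). If $t_0=0$,
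then $N$ divides $j$ and the second claim follows from~\eqref{shift}.

Let $t_0\ne0$. By the implicit function theorem, for large $k$ the
equation $L_j(t)=L(\lambda^{-k}t)$ has a solution $t_k$, with
$t_k\to t_0$. We have $t_k\ne t_0$, since $L(\lambda^{-k}t_0)\ne p$.
The point $x_k=L(\lambda^{-k}t_k)$ is fixed by $f^{j+kN}$, so
\begin{equation}\label{shadow}
0=\psi_{j+kN}(x_k)=\Phi_j(t_k)-\Phi(\lambda^{-k}t_k)
=\Phi_j(t_k)-\phi_0(L_j(t_k)).
\end{equation}
Thus the zeros of the analytic function $\Phi_j-\phi_0\circ L_j$
accumulate at $t_0$.
\end{proof}

\section{On the interval}\label{s:real}

We want to continue $\phi_0$ along $W$. The continuation could branch
at a critical value of an iterate of $f$, possibly far from all
periodic points. We will allow it to branch, and then use the dynamics
to exclude the branch points.

Let $\mathcal R$ be the classical space of function elements
(see~\cite{Weyl}). Its points are injective holomorphic germs
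$s\mapsto(x(s),u(s))\in\C^2$ at $s=0$, with $x$ nonconstant, up to a
change of parameter. It is a Hausdorff complex manifold of dimension
one, with holomorphic functions $\pi=x(0)$ and $\xi=u(0)$. An element
is \emph{ramified} if it is a critical point of $\pi$. Otherwise it is
\emph{regular}, that is, it is the graph of a holomorphic germ. A pair
of holomorphic functions on a Riemann surface, the first of which is
nowhere locally constant, defines a holomorphic map to $\mathcal R$.

In this way $(L_j,\Phi_j)$ defines a curve $M_j:\R\to\mathcal R$.
Similarly, $(f\circ\pi,\ \xi+\psi\circ\pi)$ defines a holomorphic map
$g$ from a neighborhood of $\pi^{-1}(I)$ to $\mathcal R$. We have
$g\circ M_j=M_{j+1}$ and
\begin{equation}\label{lift}
\pi\circ g=f\circ\pi,\qquad \xi\circ g=\xi+\psi\circ\pi.
\end{equation}
Set $X=\bigcup_jM_j(\R)$. Then $g(X)=X$ and $\pi(X)=W$.

\begin{lemma}\label{l:ram}
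Let $z\in X$.
\begin{enumerate}
\item[(a)] If $g(z)$ is regular, then $z$ is regular and is determined
by $\pi(z)$ and $g(z)$.
\item[(b)] If $z$ is ramified, then its $g$-orbit visits each compact
subset of $X$ only finitely many times.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g(z)$ is the graph of a germ $\phi_1$, then by~\eqref{lift} $z$ is
the graph of the germ $\phi_1\circ f-\psi$ at $\pi(z)$. This
proves~(a).

By~(a), the orbit of a ramified element consists of ramified elements,
and a compact set contains only finitely many of those. So if~(b)
fails, there are a ramified $z\in X$ and $m\ge1$ with $g^m(z)=z$.
Choose a coordinate $s$ at $z$ in which $\pi=\pi(z)+s^d$, where
$d\ge2$. Let $G(s)$ represent $g^m$, and let $e\ge1$ be its order at
0. For $\zeta^d=1$ set
\[
D_\zeta(s)=\xi(\zeta s)-\xi(s).
\]
By~\eqref{lift}, both $G(s)^d$ and $\xi(G(s))-\xi(s)$ are functions of
$s^d$. The first fact gives $G(\zeta s)=\zeta^eG(s)$, and then the
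second one gives
\[
D_\zeta=D_{\zeta^e}\circ G.
\]

Fix $\zeta\ne1$. Since $(\pi,\xi)$ is injective near $z$, the function
$D_\zeta$ is not identically zero. If $e\ge2$, then iterating the last
formula we see that $D_\zeta$ vanishes at 0 to infinite order. Hence
$e=1$ and $D_\zeta\circ G=D_\zeta$. In a coordinate in which $D_\zeta$
is a monomial, $G$ is multiplication by a root of unity. Therefore an
iterate of $f$ is the identity near $\pi(z)$, and so on all of $I$.
This is impossible, since $p$ is repelling.
\end{proof}

Let $E$ be the set of those points of $W$ whose orbits contain $p$.

\begin{lemma}\label{l:order}
Over every $x\in E$ there is exactly one point $\tilde x$ of $X$. The
set $X$ is homeomorphic to an interval, and it can be ordered so that
\begin{equation}\label{order}
z<\tilde x\iff\pi(z)<x\qquad\text{for all }z\in X,\ x\in E.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:hom}, the only point of $X$ over $p$ is the graph
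$\tilde p$ of $\phi_0$. Uniqueness over the other points of $E$
follows from Lemma~\ref{l:ram}(a).

Every curve $M_j$ passes through $\tilde p$, so $X$ is connected.
Complex conjugation induces an antiholomorphic involution of
$\mathcal R$. Its fixed set is a real one-dimensional manifold, and it
contains $X$. Thus $X$ is an interval or a circle.

If $x\in E$ and $x=L(t)$, then $L'(t)\ne0$ by Lemma~\ref{l:hom}.
Hence the function $\pi-x$ on $X$ changes sign at $\tilde x$, and it
has no other zero. So $X$ is not a circle. Order $X$ so
that~\eqref{order} holds for $x=p$. For any other $x\in E$, evaluating
$\pi-x$ at $\tilde p$ shows that its signs are as in~\eqref{order}.
\end{proof}

By Lemma~\ref{l:ram}, a ramified element has to escape towards the
ends of $X$. This requires a trap at the boundary of $K$.

\begin{definition}\label{d:collar}
A \emph{collar} is a nondegenerate closed interval
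$J\subset K\setminus P$ that contains an endpoint of $K$ and satisfies
$f^2(J)\subset J$.
\end{definition}

\begin{lemma}\label{l:ends}
An endpoint of $K$ that does not belong to $W$ lies in arbitrarily
short collars.
\end{lemma}

\begin{proof}
Write $K=[k_0,k_1]$ and suppose that $k_1\notin W$. Since $f(K)=K$ and
$f(W)=W$, the map $f$ permutes the finite set $K\setminus W$. Hence
$k_1$ is the unique $f^2$-preimage of $k_1$ in $K$. Take
$y\in(\max P,k_1)$ such that $f^2(x)-x$ has no zero in $[y,k_1)$.

Suppose that this function is negative there. Let $\mu<k_1$ be the
larger of the numbers $y$ and $\max_{[k_0,y]}f^2$. Then $[k_0,\mu]$ is
$f^2$-invariant and contains $\hull$, so it contains $W$, a
contradiction. Thus the function is positive, and $[y',k_1]$ is a
collar for every $y'\in[y,k_1)$. The case of $k_0$ is symmetric.
\end{proof}

We are ready for the Liv\v{s}ic theorem.

\begin{theorem}\label{t:general}
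Let $f:I\to I$ be analytic, let $P$ be a cycle of odd period larger
than $1$, and let $\psi$ be an analytic function on $I$ with zero
sums. Then there are a set $U$ with $P\subset U\subset K$ and an
analytic function $\phi$ on $U$ such that
\[
\phi\circ f-\phi=\psi\quad\text{on }U\cap f^{-1}(U).
\]
The set $U$ is obtained from $K$ by removing finitely many closed
intervals, each of which is mapped into a collar by an iterate of $f$.
In particular, if there is no collar then $U=K$.
\end{theorem}

\begin{proof}
Let $\widetilde E=\{\tilde x:x\in E\}$, and let $B$ be its closure in
$X$. The short collars from Lemma~\ref{l:ends} miss the orbit of $p$,
so they miss $E$. Hence $E$ has an upper and a lower bound in $W$.
By~\eqref{order}, $\widetilde E$ has an upper and a lower bound in
$X$. Therefore $B$ and its convex hull in $X$ are compact.

Call the components of $X\setminus B$ \emph{gaps}. At most two of
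them, the \emph{outer} gaps, lie outside the convex hull of $B$. A
point $z\in X$ belongs to $\widetilde E$ if and only if $g(z)$ does.
So $g(B)\subset B$. Moreover, for every gap $G$ the set $g(G)$ is a
nondegenerate interval disjoint from $\widetilde E$. It is therefore
contained in the closure of a unique gap $G^+$.

By Lemma~\ref{l:ram}(b), there is no ramified element in $B$. Call a
gap \emph{bad} if it contains one. The convex hull of $B$ is compact,
so there are finitely many bad gaps. If $G$ is bad, then by
Lemma~\ref{l:ram}(b) all but finitely many terms of the sequence
$G,G^+,G^{++},\dots$ are outer. Hence this sequence contains an outer
gap $G_*$ with $G_*^{++}=G_*$.

We claim that $J=\overline{\pi(G_*)}$ is a collar. It is a
nondegenerate interval, and $f^2(J)\subset J$. Suppose, for instance,
that $G_*$ lies to the right of $B$. By~\eqref{order}, $\pi\ge\sup E$
on $G_*$ and $\pi\le\sup E$ on the rest of $X$. So $J$ contains the
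right endpoint of $K$. If $J$ contained a point of $P$, it would
contain all of $P$, because the period is odd. This is impossible,
since $\min P<p\le\sup E$. The claim is proved.

Remove from $K$ the intervals $\overline{\pi(G)}$ for all bad gaps
$G$, and one collar at each point of $K\setminus W$. Let $U\subset W$
be what remains. Each removed interval is eventually mapped into a
collar, so $P\subset U$.

All points of $X$ over $U$ are regular. Suppose that two of them,
$z<z'$, lie over the same $x\in U$. By~\eqref{order}, the interval
$(z,z')$ misses $\widetilde E$, so it lies in a gap $G$. By Rolle's
theorem it contains a critical point of $\pi$. Then $G$ is bad and
$x\in\overline{\pi(G)}$, a contradiction. Thus, over $U$ the set $X$
is the graph of an analytic function $\phi$. The required equation
is~\eqref{lift}.
\end{proof}

The potential exists on the whole interval under the following
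combinatorial condition:
\begin{equation}\label{star}
\begin{gathered}
\text{there is a cycle $P$ of odd period larger than 1}\\
\text{such that all fixed points of $f^2$ lie in $\hull$.}
\end{gathered}
\end{equation}
The convex hull of such a cycle always contains a fixed point and a
cycle of period 2. So~\eqref{star} holds, for example, for every map
with a cycle of period 3, only one fixed point, and only one cycle of
period 2.

\begin{theorem}\label{t:whole}
Let $f:I\to I$ be analytic and satisfy~\eqref{star}. An analytic
function $\psi$ on $I$ has zero sums if and only if
$\psi=\phi\circ f-\phi$ for an analytic function $\phi$ on $I$. This
function is unique up to an additive constant.
\end{theorem}

\begin{proof}
A function with a potential has zero sums. The difference of two
analytic potentials is invariant, so it is constant near the repelling
point $p$, and hence on $I$.

Assume that $\psi$ has zero sums. A collar would contain a fixed point
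of $f^2$ outside $\hull$. So Theorem~\ref{t:general} gives an analytic
potential $\phi$ on $K$.

If $K\ne I$, collapse $K$ to a point. We get an interval map whose
second iterate has only one fixed point. By Coppel's
theorem~\cite{Cop}, all its orbits converge to that point. Thus every
$f$-orbit converges to $K$. If an orbit never entered the interior of
$K$, its $\omega$-limit set would consist of endpoints of $K$. One of
them would be fixed by $f^2$, contrary to~\eqref{star}. By
compactness, $f^m(I)\subset K$ for some $m$. Then
$\phi\circ f^m-\psi_m$ is an analytic potential on $I$.
\end{proof}

For $\psi(x)=x-b$ we obtain the description of balanced maps.

\begin{corollary}\label{c:class}
Let $f:I\to I$ be analytic and $\psi(x)=x-b$.
\begin{enumerate}
\item[(a)] If $f$ satisfies~\eqref{star}, then it is balanced with
center $b$ if and only if~\eqref{pot} holds on $I$ for some analytic
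$\phi$.
\item[(b)] In general, $f$ is balanced with center $b$ if and only if
the following two conditions hold. The cycles of periods $1,2,4,\dots$
have center of mass $b$. For every $k\ge0$ and every cycle $P$ of
$f^{2^k}$ of odd period larger than $1$, the conclusion of
Theorem~\ref{t:general} holds for $f^{2^k}$, $\psi_{2^k}$ and $P$.
\end{enumerate}
\end{corollary}

In case (a), the average of the first $n$ points of any orbit differs
from $b$ by at most $2\max|\phi|/n$. So the global Ces\`aro attraction
found in~\cite{CFMP} for the map~\eqref{mwu}, together with its rate,
is forced by the periodic orbits alone.

\subsection{Smooth case}

A smooth map can be perturbed inside the basin of an attracting cycle
without changing any cycle. For smooth maps we therefore assume that
every subinterval is eventually mapped onto $I$.

\begin{proposition}\label{p:smooth}
Let $2\le r\le\infty$, and let $f:I\to I$ be a $C^r$ map with finitely
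many critical points. Assume that all cycles are repelling and that
every nondegenerate subinterval is mapped onto $I$ by some iterate.
Then every $C^r$ function $\psi$ with zero sums has a $C^r$ potential.
\end{proposition}

\begin{proof}
Choose a periodic point $p$ in the interior of $I$, outside the
critical orbits. By~\cite{Ste} there is a $C^1$ linearization $L$, and
we define $\Phi$, $L_j$, $\Phi_j$ and $E$ as before, with $W=I$. The
set $E$ is dense. Passing to the limit in~\eqref{shadow}, we see that
$L_j(t)=p$ implies $\Phi_j(t)=0$. So if $f^j(x)=p$, then
$\Phi(t)=-\psi_j(x)$ for every $t$ with $L(t)=x$.

Some compact interval is mapped by $L$ onto $I$, and $L$ has finitely
many laps on it. Each lap gives a continuous function
$\Phi\circ L^{-1}$, and these functions agree on $E$. Every interior
point of $I$ is crossed by $L$, so it is interior to the image of a
lap. Hence they define a continuous function $\phi$ on $I$. It
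satisfies $\phi\circ f-\phi=\psi$ on $E$, and so everywhere.

Let $Y$ be the set of points near which $\phi$ is not $C^r$. If $q$
has period $m$ and $h$ is the local inverse of $f^m$ fixing $q$, then
$\phi=\phi(q)+\sum_{k\ge1}\psi_m\circ h^k$ near $q$. This series
converges in $C^r$, so $Y$ contains no periodic point. Some iterate
$f^n$ maps a neighborhood of $p$ disjoint from $Y$ onto $I$. So $Y$
consists of critical values of $f^n$, and it is finite. Finally,
$\phi=\phi\circ f-\psi$ gives $f(Y)\subset Y$. A finite invariant set
without periodic points is empty.
\end{proof}

\subsection{Gradient descent}

Let us find out which dynamics a balanced map can have. Set $q_0=1$
and
\[
q_n(x)=\prod_{k=0}^{n-1}\max\big(f'(f^k(x)),0\big).
\]
This is the derivative of $f^n$ as long as the orbit stays where
$f'>0$, and it is 0 afterwards.

\begin{theorem}\label{t:gd}
For an analytic map $f:I\to I$ satisfying~\eqref{star}, the following
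conditions are equivalent:
\begin{enumerate}
\item[(a)] $f$ is analytically conjugate to a balanced map;
\item[(b)] $q_n\to0$ uniformly on $I$;
\item[(c)] $f$ is analytically conjugate to a map $y\mapsto y-V'(y)$
with $V''>0$;
\item[(d)] $f$ is analytically conjugate to a map
satisfying~\eqref{pot} with $\phi$ analytic and $\phi'<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Condition (b) is invariant under smooth
conjugacy, so assume that $f$ is balanced. Let $u$ be the derivative
of the potential from Theorem~\ref{t:whole}. Then
\begin{equation}\label{der}
(u\circ f)\,f'=u+1.
\end{equation}
The set $\{u>0\}$ has a finite number $r$ of components, and $f'$ does
not vanish on it. If $f'>0$ on a component $J$, then by~\eqref{der}
$f(J)$ lies in a component $J'$, and
$\int_{J'}u\ge\int_J(u+1)>\int_Ju$. This cannot happen $r$ times in a
row. So if $q_{n+r}(x)>0$, then $u(f^n(x))\le0$, and
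iterating~\eqref{der} we get
\[
\sum_{k=0}^{n-1}q_k(x)=u(f^n(x))\,q_n(x)-u(x)\le\max|u|.
\]
Since $q_{k+r+1}\le q_k\max q_{r+1}$, it follows that
$\sigma=\sum_{k\ge0}q_k$ is bounded by a constant $C$. We have
$\sigma\ge1$ and $q_1\cdot(\sigma\circ f)=\sigma-1\le(1-1/C)\sigma$.
Hence $q_n\le C(1-1/C)^n$.

(b)$\Rightarrow$(c). Take $n$ with $\max q_n<1$ and set
$\rho=\sum_{k<n}q_k$. Then $q_1\cdot(\rho\circ f)=\rho-1+q_n$, so
\begin{equation}\label{rho}
\rho>0,\qquad(\rho\circ f)\,f'<\rho.
\end{equation}
These inequalities persist when the continuous function $\rho$ is
replaced by a sufficiently close polynomial. In the coordinate
$y=\int\rho\,dx$ our map becomes a map $T$ with $T'<1$, and we set
$V'(y)=y-T(y)$.

(c)$\Rightarrow$(d). As observed in~\cite{KZC}, in the coordinate
$x=V'(y)$ equation~\eqref{pot} holds with $b=0$ and $\phi=-y$.

The implication (d)$\Rightarrow$(a) is clear.
\end{proof}

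In the language of learning, suppose that an analytic update rule
satisfies~\eqref{star} and plays the equilibrium on average along each
of its cycles. Then, up to a change of coordinate, it is a
follow-the-regularized-leader algorithm.

The construction of $\rho$ did not use~\eqref{star}. It applies to
every logistic map $f(x)=\mu x(1-x)$ with $7/2\le\mu<4$ on the
interval $I=[f^2(1/2),f(1/2)]$. Indeed, $f(x)>x$ on the increasing
lap, so $q_n=0$ for large $n$. This gives two examples.

\begin{example}\label{e:nonmon}
There is a transitive analytic balanced map that has no injective
piecewise continuous potential.

Take a transitive logistic map as above, and $\rho$
satisfying~\eqref{rho}. For $u=-\rho$ we have $(u\circ f)f'-u>0$. Near
the endpoint $v=f(1/2)$ we have $(u\circ f)f'>2\eta$ for some
$\eta>0$. Change $u$ continuously on $(v-\delta,v]$, so that
$-\max\rho\le u\le\eta$ and $u(v)=\eta$. If $\delta$ is small, the
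inequality $(u\circ f)f'-u>0$ survives. On $(v-\delta,v]$ this follows
from the choice of $\eta$. On the preimage of that interval it holds
because $f'$ is close to 0 there.

Approximate $u$ by a polynomial, and let $\phi$ be its primitive. Then
$\phi$ is not monotone, while $\phi\circ f-\phi$ has positive
derivative. In the coordinate $\phi\circ f-\phi$ the map is balanced,
with potential $\phi$. Any piecewise continuous potential differs from
$\phi$ by a constant along a dense orbit, and hence outside a finite
set. So it is not injective.
\end{example}

\begin{example}\label{e:feig}
There is an analytic balanced map with cycles of infinitely many
periods that has no analytic potential on $I$.

Take the logistic map at the Feigenbaum parameter. Its fixed point
$q\in I$ has multiplier $\nu<-1$ and no other preimage in $I$. If
$\kappa$ is a linearizing coordinate at $q$, then
$\Theta_0=\cos(2\pi\log|\kappa|/\log|\nu|)$ is invariant in a
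punctured neighborhood of $q$. The additive Cousin problem is solvable
for real analytic functions on $\R$~\cite{Car}. So there is an
analytic function $\Theta$ on $\R\setminus\{q\}$ such that
$\Theta-\Theta_0$ is analytic at $q$. Then $\Theta\circ f-\Theta$ is
analytic on $I$ and vanishes at $q$.

Set $\chi=-\int\rho\,dx+\eps\Theta$, with a polynomial $\rho$
satisfying~\eqref{rho}. For small $\eps>0$ the function
$\chi\circ f-\chi$ is an analytic coordinate with zero sums, so $f$ is
balanced in it. If it had an analytic potential $\phi$, then
$\phi-\chi$ would be invariant. It would be constant near the
repelling cycle of period 2, and hence on each side of $q$. However,
$\chi$ has no one-sided limit at $q$.
\end{example}

\section{Off the interval}\label{s:complex}

By Theorem~\ref{t:gd}, analytic balanced maps are plentiful. The
Ricker map and the map~\eqref{mwu} have an additional property: they
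extend meromorphically to $\C$. We will see that this leaves very
little freedom.

A meromorphic function $f:\C\to\Chat$ is of \emph{finite type} if
there is a finite set $S\subset\Chat$ such that
$f:\C\setminus f^{-1}(S)\to\Chat\setminus S$ is a covering. All
nonconstant rational functions are of finite type, and so are $\exp$,
$\sin$, $\tan$ and the two maps above. We always include $\infty$ in
$S$.

Throughout this section $f$ is of finite type and maps a compact
interval $I\subset\R$ to itself. We assume that $f|_I$ has positive
entropy and is balanced with center $b$, and we set $\psi(x)=x-b$.

Apply Section~\ref{s:local} to a suitable $f^{2^k}$ and $\psi_{2^k}$.
By Lemma~\ref{l:p}(c) there is $t_0\ne0$ with $L(t_0)=p$. By
Lemma~\ref{l:hom}, on a small complex disk $\Delta$ around 0 there is
a univalent map $\tau$ with $\tau(0)=t_0$, $L\circ\tau=L$ and
$\Phi\circ\tau=\Phi$. For large $j$, the maps $\lambda^{-j}t$ and
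$\lambda^{-j}\tau(t)$ are contractions of $\Delta$ with disjoint
images. Transfer them by $L$ to $D=L(\Delta)$. We get two inverse
branches $h_0,h_1:D\to D$ of an iterate of $f$. From now on we denote
this iterate by $F=f^N$. On $D$ we have
\begin{equation}\label{two}
\phi_0=(\phi_0+\psi_N)\circ h_0=(\phi_0+\psi_N)\circ h_1.
\end{equation}

For finite binary words $w$ define $h_w$ by $h_{wi}=h_i\circ h_w$.
Different words of length $n$ give different inverse branches of
$F^n$. An infinite word determines inverse branches $H_n$ of $f^n$,
$n\ge1$, such that $f\circ H_{n+1}=H_n$ and $H_{kN}=h_w$ for its
initial segment $w$ of length $k$. Iterating~\eqref{two} and
differentiating, we get on $D$
\begin{equation}\label{series}
\phi_0'=\sum_{n=1}^\infty H_n'\qquad\text{for every infinite word.}
\end{equation}
The series converges absolutely. The freedom to choose the word will
let us avoid the singularities of the inverse branches.

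Let $S_n$ be the finite set of all those points $f^k(s)$, with
$s\in S$ and $0\le k<n$, that are defined. Set
$S_\infty=\bigcup_nS_n$ and $m=|S_N|$. Inverse branches of $f^n$ can
be continued, with finite values, along every path in
$\C\setminus S_n$. Fix $y_0\in D\setminus S_\infty$.

Continue all our branches along a path in $\C\setminus S_\infty$ from
$y_0$ to a point of a simply connected domain $V$. We say that an
infinite word is \emph{good} for $V$ if all the resulting germs $H_n$
extend holomorphically to $V$. They are then univalent, so the Koebe
estimate gives
\begin{equation}\label{koebe}
|H_n''(y)/H_n'(y)|\le4/\operatorname{dist}(y,\partial V),
\qquad y\in V.
\end{equation}
In particular, if $\sum|H_n'|$ converges at one point of $V$, then it
converges locally uniformly on $V$.

\begin{lemma}\label{l:count}
If $V\cap S_{kN}=\emptyset$, then the words that are not good for $V$
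have $(1/2,1/2)$-Bernoulli measure at most $m2^{1-k}$.
\end{lemma}

\begin{proof}
All branches of level at most $kN$ extend to $V$. Consider the words
$w$ of length $n\ge k$ whose branches extend. The domains $h_w(V)$ are
simply connected and pairwise disjoint, so at most $m$ of them meet
$S_N$. For each of the other words, the branches of $w0$ and $w1$
extend too. So the measure lost at step $n$ is at most $m2^{-n}$.
\end{proof}

Fix $k_0$ with $m2^{1-k_0}\le1/2$, and set $\Sigma=S_{k_0N}$.

\begin{lemma}\label{l:cont}
The function $\phi_0$ can be continued analytically along every path
in $\C\setminus\Sigma$ that starts at $y_0$.
\end{lemma}

\begin{proof}
Suppose that $\phi_0$ has been continued along a path $\gamma$ ending
in a disk $V_0\subset\C\setminus\Sigma$. It suffices to show that the
resulting germ extends to $V_0$. After a small perturbation, $\gamma$
is a polygonal path that misses the countable set $S_\infty$. Let $r$
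be the number of its segments, and take $k$ with $rm2^{1-k}<1/2$.
Choose convex neighborhoods $V_1,\dots,V_r$ of the segments that miss
$S_{kN}$. By Lemma~\ref{l:count}, some word is good for all of
$V_1,\dots,V_r,V_0$. By~\eqref{koebe}, its series~\eqref{series}
converges on these domains one after another. It continues $\phi_0'$
along $\gamma$ and to all of $V_0$.
\end{proof}

Let $\phi_1$ be a branch of this continuation at a point
$x\notin\Sigma$, and assume that $F^n(x)$ is defined and is not in
$\Sigma$. Then there is a branch $\phi_2$ at $F^n(x)$ such that
\begin{equation}\label{push}
\phi_1+\psi_{nN}=\phi_2\circ F^n\quad\text{near }x.
\end{equation}
Indeed, $\phi_0+\psi_{nN}=\phi_0\circ F^n$ near $p$. Take a path from
a point close to $p$ to $x$ that produces $\phi_1$. We may assume
that, apart from its endpoint, it misses the countably many points
that hit $\infty$ within $nN$ steps or are mapped by $F^n$ to
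$\Sigma$. Continuing the identity along this path gives~\eqref{push}.

Let us call a critical point of $f$ \emph{free} if its forward orbit
and the set of its iterated preimages are both infinite. The second
condition fails for at most two points of $\Chat$, and for a rational
function those points are periodic. If it holds, the preimages
accumulate at every point of the Julia set, which is infinite
(see~\cite{Ber,Mil}).

\begin{proposition}\label{p:rational}
If $f$ has a free critical point, then $\omega=d\phi_0$ extends to a
rational $1$-form, and $f^*\omega=\omega+dx$.
\end{proposition}

\begin{proof}
Let $x\notin\Sigma$ be an iterated preimage of a free critical point.
For large $n$ we have $F^n(x)\notin\Sigma$ and $(F^n)'(x)=0$.
By~\eqref{push}, the difference of any two branches at $x$ has zero
derivative at $x$. Such points $x$ accumulate at a point of
$\C\setminus\Sigma$, so near that point all branches have the same
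derivative. Thus $\phi_0'$ extends to a single-valued holomorphic
function $u$ on $\C\setminus\Sigma$.

Remove from $\C$ parallel half-lines of a generic direction that start
at the finite points of $\Sigma$. By Lemma~\ref{l:count}, some word is
good for the remaining simply connected domain $V$, and $u=\sum H_n'$
on $V$. Let $y$ tend to a finite point $s\in\Sigma$, or to $\infty$,
at an angle bounded away from the direction of the half-lines. Then
$y$ can be joined to $y_0$ by a path along which the integral of
$1/\operatorname{dist}(\cdot,\partial V)$ is $O(\log(1/|y-s|))$, or
$O(\log|y|)$. By~\eqref{koebe}, $u(y)$ grows at most polynomially.
Using two different directions, we see that $u$ has no essential
singularity. So $u$ is rational.

By analytic continuation, $F^*\omega=\omega+d\psi_N$. Since
$\psi_N\circ f-\psi_N=\psi\circ F-\psi$, the meromorphic form
$\eta=f^*\omega-\omega-dx$ satisfies $F^*\eta=\eta$. The fixed points
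of the contractions $h_w$ form an infinite bounded set of repelling
periodic points, so one of them is not a pole of $\eta$. An invariant
holomorphic form near a repelling periodic point is zero. Hence
$\eta=0$.
\end{proof}

For rational functions the assumption is automatic. The reason is the
pole of $\psi$ at infinity.

\begin{lemma}\label{l:free}
If $f$ is rational, then it has a free critical point.
\end{lemma}

\begin{proof}
Suppose that all critical orbits are finite. Then every cycle in
$\Chat$ is repelling or superattracting (see~\cite{Mil}). The orbit of
$\infty$ is finite as well. Otherwise we could apply~\eqref{push} at
an iterated preimage $x\notin\Sigma$ of $\infty$, with $n$ large.
Exactly one term of $\psi_{nN}$ would have a pole at $x$, which is
impossible. So $S_\infty$ is finite, and every word is good for every
simply connected domain in $\C\setminus S_\infty$.

Take two infinite words with different first letters, and let $H_k$
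and $H_k^*$ be their branches. Then $H_k\ne H_k^*$ for $k\ge N$. Fix
$n\ge N$, divisible by the period of $\infty$ if $\infty$ is periodic,
and set $y=f^n(\infty)$. The set $\Chat\setminus f^{-n}(S_\infty)$ is
connected. So there is a path in $\C\setminus S_\infty$ from $y_0$
towards $y$ along which $H_n\to\infty$. We may assume that it ends
with a ray $s\downarrow0$ of a local coordinate $s$ at $y$. Along this
ray every $H_k$ has a limit $x_k\in\Chat$. Let $e_k$ be the local
degree of $f^k$ at $x_k$. If $x_k=\infty$, then
$H_k\sim cs^{-1/e_k}$, and different branches of $f^{-k}$ that tend to
$\infty$ have different coefficients $c$.

Let $\phi$ be the continuation of $\phi_0$ along our path. We claim
that for every $\eps>0$ and all large $\ell$,
\begin{equation}\label{polar}
\phi=\sum_{k\le\ell,\ x_k=\infty}H_k+O(s^{-\eps}).
\end{equation}
By~\eqref{series}, $\phi=\sum_{k\le\ell}H_k+\chi\circ H_\ell$, where
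$\chi'$ is the sum of the derivatives of the inverse branches
$H_k\circ H_\ell^{-1}$, $k>\ell$. If $x_\ell\notin S_\infty$, then
$\chi$ is holomorphic at $x_\ell$. If all $x_k$ lie in $S_\infty$,
they form a cycle. If this cycle is repelling, it does not contain
$\infty$, since~\eqref{series} converges; then $\chi$ is again
holomorphic at $x_\ell$. If it is superattracting, we
apply~\eqref{koebe} in a half-disk at $x_\ell$, symmetric about the
direction in which $H_\ell$ approaches $x_\ell$. This gives
$\chi\circ H_\ell=O(s^{-A/e_\ell})$ with $A$ independent of $\ell$,
and $e_\ell\to\infty$. So~\eqref{polar} holds. Let us compare it with
the same formula for the second word.

Assume that $\infty$ is not periodic. Then each of the two sums has at
most one term, so $H_n\sim H_{n'}^*$ for some $n'$, and necessarily
$n'\ne n$. Hence $y$ is fixed by $f^{|n-n'|}$. Equality of the
exponents shows that its multiplier is nonzero, and equality of the
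coefficients shows that it is 1. This is impossible.

Assume that $\infty$ has period $d$, so that $y=\infty$, and take
$s=1/x$. The indices in each sum form an initial segment of
$d,2d,3d,\dots$, and for the first word they include $n$. If $\infty$
is repelling with multiplier $\nu$, then a sum with $j$ terms equals
$(\nu+\dots+\nu^j)/s+O(1)$. So both sums have the same length, and
$H_n=H_n^*$, a contradiction. If $\infty$ is superattracting, let
$k\le n$ be the least multiple of $d$ with $H_k\ne H_k^*$. Then
$H_k-H_k^*$ has exact order $s^{-1/e_k}$, while all later terms of
both sums grow more slowly. This contradicts~\eqref{polar} for
$\eps<1/e_k$.
\end{proof}

It remains to solve the equation $f^*\omega=\omega+dx$.

\begin{theorem}\label{t:four}
Let $f$ be a rational function, or a transcendental meromorphic
function of finite type with a free critical point. Assume that $f$
maps a compact interval $I\subset\R$ to itself, and that $f|_I$ is
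balanced and has positive entropy. Then, after a real affine change of
coordinate, $f(x)$ is one of the functions
\[
Cxe^{-ax},\qquad \frac{x}{x+C(1-x)e^{ax}},
\]
\[
\tan\big(\arctan x+a(b-x)\big),\qquad \frac{x}{1+ax(x-b)},
\]
with real constants $a\ne0$, $C\ne0$ and $b$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:rational} and Lemma~\ref{l:free}, there is a
real rational form $\omega$ with $f^*\omega=\omega+dx$. Clearly
$\omega\ne0$.

Let $f$ be rational, of degree $d\ge2$. Pulling back by $f$ multiplies
the sum of the moduli of the residues by $d$, while adding $dx$ does
not change it. So all residues vanish, and $\omega=d\phi$ for a
rational function $\phi$. From $\phi\circ f=\phi+x+\mathrm{const}$ we
get $d\deg\phi\le\deg\phi+1$. Thus $\phi$ is a M\"obius map, and it is
not affine, because $f$ is not. Hence $\omega$ has one double pole,
which is finite, and no zeros.

Let $f$ be transcendental. Every preimage of a zero or a pole of
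$\omega$ in $\Chat$ is a zero or a pole of the nonzero rational form
$f^*\omega$. So each of these values is taken by $f$ only finitely
often. By Picard's theorem there are at most two of them. Therefore
$\omega=cw^k\,dw$ for a M\"obius map $w$, an integer $k$ and a
constant $c$. If $k\ne-1$, then $w^{k+1}\circ f$ is rational, which is
impossible. Hence $\omega$ has two simple poles and no zeros.

In both cases $\omega=dx/Q(x)$ for a real polynomial $Q$ of degree 1
or 2. After a real affine change of coordinate, $Q$ is a multiple of
$x$, $x(1-x)$, $1+x^2$ or $x^2$. Integrating
$f^*\omega=\omega+dx$, we see that~\eqref{pot} holds locally, up to an
additive constant, with $a\phi(x)$ equal to
\[
-\log x,\qquad\log\frac{1-x}x,\qquad-\arctan x,\qquad\frac1x,
\]
respectively. Solving for $f$ gives the four formulas.
\end{proof}

Conversely, these potentials show that each of the four functions is
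balanced on every invariant compact interval that contains no zero of
$Q$. All four families contain chaotic examples. For the first two
this is known~\cite{rt,CFMP}. In the last one take $a=1$ and $b=1.9$.
In the coordinate $y=1/x$ we get the map $y\mapsto y+1/y-1.9$ of
$[0.1,8.2]$ to itself. The image of $[0.1,1]$ is the whole interval
and the image of $[1,8.2]$ contains $[0.1,1]$, so there is a cycle of
period 3. The maps of the third family with $a=R^{-2}$ and $b=1.9R$,
written in the coordinate $x/R$, converge to this example as
$R\to\infty$. So for large $R$ they also have an invariant interval
with a cycle of period 3.

\begin{corollary}\label{c:poly}
No polynomial is balanced on an invariant interval on which it has
positive entropy. The only entire functions satisfying the assumptions
of Theorem~\ref{t:four} are affinely conjugate to $Cxe^{-ax}$.
\end{corollary}

Thus, in the class of Theorem~\ref{t:four}, the family found
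in~\cite{CFMP} is the only transcendental one besides the Ricker maps,
up to a complex affine change of coordinate. Indeed, the third formula
is obtained from the second one by moving the two pure strategies 0
and 1 to $\pm i$ and allowing complex constants.

\begin{problem}
Does Theorem~\ref{t:four} hold for transcendental functions of finite
type without a free critical point? Does it hold for all meromorphic
functions?
\end{problem}

\end{document}
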